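# The KPZ equation on a half-line with a Robin wall and a hard wall: exact joint law and the unbinding transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the KPZ equation on the half-line with droplet initial condition twice in the same noise, once with the boundary condition $\partial_xh=b$ and once with a hard wall. We obtain the exact joint law of the two heights at the wall, for every real $b$ and every time. It is given by a Pfaffian series whose two marginals are the known one-point solutions. For $b>-\frac12$ the ratio of the two partition functions converges at large time to a product of two Gamma variables, independent of the GSE Tracy–Widom fluctuation. At $b=-\frac12$ the two heights separate on the scale $t^{1/3}$, and their joint limit is given by a Fredholm determinant. The proofs do not use replicas.

## Introduction and aim of the paper

### Overview: KPZ in a half-space

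Kardar predicted that a directed polymer in a random half-plane unbinds from an attractive wall at a finite strength of the attraction [1]. Baik and Rains found the accompanying change from Gaussian to GOE to GSE fluctuations in discrete models [2]. For the KPZ equation, the height at the wall was computed for $b=+\infty$ [3], $b=0$ [4], $b=-\frac12$ [5] and $b\ge-\frac12$ [6].

De Nardis, Krajenbrink, Le Doussal and Thiery [7] treated all $b$ by the replica Bethe ansatz, using the boundary bound states of the delta-Bose gas. They obtained a Fredholm Pfaffian and the three limit laws. Imamura, Mucciconi and Sasamoto [8] then proved the one-point formula, its continuation to $b\le-\frac12$, and the phase transition. Stationary initial data are treated in [9, 10]. All these formulas concern a single height.

### Overview: two walls in the same noise

The energy gained from the wall is the difference between the free energy of the polymer and that of a polymer forbidden to touch the wall, in the same sample. One-point formulas do not determine the law of this difference.

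Parekh [11] related the two boundary conditions by an identity between marginal laws. Das, He and Tao [12] compare them in the same noise, asymptotically and far from the wall. Das and Serio [13] showed that in the unbound phase the curves of the half-space KPZ line ensemble are pinned in pairs at the wall. At zero temperature the analogous pairs belong to the interlacing ensembles of [2, 14]. We know of no earlier formula for the joint law at finite time, and our aim is to prove one.

## Overview of the paper and main results

- Section 1 defines the Robin and hard-wall partition functions $X_t$, $Y_t$ and their lattice versions.
- Section 2 contains the main result, Theorem 2.2. For an explicit Kummer function $m_v$, the expectation $\mathbb E[e^{-sY_t}m_v(sX_t)]$ equals the one-point Pfaffian series with one extra factor $\Gamma(v+w)/\Gamma(v-w)$. This determines the joint law. On the lattice we prove the formula only at special values of $v$. There are so many of them that the Schwarz lemma forces it at every $v$ in the continuum limit.
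- Section 3 derives the joint large time limits, Theorem 3.1.

Throughout, $\varepsilon=b+\frac12$, and $\gamma_p$ is a Gamma variable of shape $p$, independent of everything else.

## 1. Models

### 1.1 The KPZ equation and the directed polymer in a half-space

As in [7], $Z=e^h$ solves $\partial_tZ=\partial_x^2Z+\sqrt2\,\eta Z$ on $x>0$, where $\eta$ is a unit white noise. Let $p^b$ be the heat kernel with $\partial_xp=bp$ at $0$, and $p^\infty$ the Dirichlet kernel. With both endpoints at the wall,

$$Z_b(t)=\sum_{r\ge0}2^{r/2}\int_{0<t_1<\dots<t_r<t}\int_{\mathbb R_+^r}p^b_{t_1}(0,x_1)\,p^b_{t_2-t_1}(x_1,x_2)\cdots p^b_{t-t_r}(x_r,0)\prod_i\eta(dx_i,dt_i).\tag{1}$$

This variable is almost surely positive [15]. The hard-wall partition function $Z_\infty(t)$ is the same series with $p^\infty$, where evaluation at each of the two endpoints is replaced by the derivative at $0$. This is the normalization of [3]. Both series converge in $L^2$ (Appendix B). With the same $\eta$ in both, we set

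$$X_t=e^{t/12}Z_b(t),\qquad Y_t=e^{t/12}Z_\infty(t).$$

### 1.2 The log-gamma polymer

Take $\alpha_1,\dots,\alpha_N>|\varepsilon|+1$ and independent weights $W_{ii}\sim1/\gamma_{\alpha_i+\varepsilon}$ and $W_{ij}\sim1/\gamma_{\alpha_i+\alpha_j}$, for $1\le j<i\le N$. The weight of an up-right path is the product of the weights of its vertices.

Let $\mathsf X_N$ be the total weight of paths from $(1,1)$ to $(N,N)$ in $\{j\le i\}$. Let $\mathsf Y_N$ be the total weight of paths from $(2,1)$ to $(N,N-1)$ in $\{j<i\}$.

### 1.3 Connection between the two models

**Proposition 1.1.** *Let $a=\sqrt{N/t}$ and $\alpha_i=a+\frac12$ for all $i$. Then $a^{2N}(\mathsf X_N,\mathsf Y_N)$ converges in law to $(Z_b(t),Z_\infty(t))$.*

Closely related limits are proved in [11, 12, 16]. We need both hard-wall endpoints at the wall, so we give a proof in Appendix B.

## 2. The joint generating function as a Pfaffian series

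### 2.1 Definition of the generating function

For $\operatorname{Re}v>|\varepsilon|$ and $y>0$ put

$$m_v(y)=\frac1{\Gamma(v-\varepsilon)}\int_0^{1/y}e^{-x}x^{v-\varepsilon-1}(1-xy)^{v+\varepsilon-1}dx=\frac{\Gamma(v+\varepsilon)}{\Gamma(2v)}\,y^{\varepsilon-v}\,{}_1F_1\!\left(v-\varepsilon;2v;-\tfrac1y\right).\tag{2}$$

Splitting the integral at $x=1/(2y)$ shows that $m_v$ is bounded, locally uniformly in $v$, and that $m_v(0^+)=1$. For real $v>1-\varepsilon$ it is the tail of a Beta variable divided by a Gamma variable, a law familiar from Yor's work on exponential functionals [17].

Since $\mathbb E(1-c/\gamma_q)_+^{q-1}=e^{-c}$, we have for real $v$

$$\mathbb E\,m_v(y/\gamma_{v+\varepsilon})=(1+y)^{\varepsilon-v}.\tag{3}$$

The generating function is

$$g(s,v)=\mathbb E\big[e^{-sY_t}\,m_v(sX_t)\big].$$

The next lemma shows that it loses no information.

**Lemma 2.1.** *Let $\mu$ be a finite signed measure on $(0,\infty)$, or $\mu=f(y)\,dy/y$ with $f$ bounded. Fix $v_1>|\varepsilon|$. If $\int(m_v-m_{v+1})\,d\mu=0$ for all $v\in v_1+\mathbb Z_{\ge0}$, then $\mu=0$.*

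*Proof.* Put $p=v_1-\varepsilon$ and $q=v_1+\varepsilon$. Substitute $x=z/y$ in (2) and integrate by parts $j$ times. Rodrigues' formula gives

$$m_{v_1+j}(y)=y^{-p}\int_0^1e^{-z/y}z^{p-1}(1-z)^{q-1}Q_j(z)\,dz,$$

where $Q_j$ is a Jacobi polynomial of degree $j$ with $Q_j(0)=1/\Gamma(p)$. Hence the differences $Q_j-Q_{j+1}$ span all polynomials that vanish at $0$.

The function $H(z)=\int(z/y)^pe^{-z/y}\mu(dy)$ is bounded. By Fubini's theorem, $\int_0^1z^k(1-z)^{q-1}H(z)\,dz=0$ for all $k\ge0$. So $H=0$ on $(0,1)$, and uniqueness of Laplace transforms gives $\mu=0$. ∎

### 2.2 The main formula

Define

$$A(w,w')=\frac{w-w'}{w+w'},\qquad S(w,w')=\frac{\sin\pi(w-w')}{\sin\pi(w+w')},\qquad\Delta=AS.$$

Given a function $G$, put

$$\Phi_\varepsilon(w)=\Gamma(2w)\frac{\Gamma(\varepsilon-w)}{\Gamma(\varepsilon+w)}G(w),\qquad I_r(\varepsilon)=\frac1{r!}\int_{(\kappa+i\mathbb R)^r}\prod_{i<j}\Delta(w_i,w_j)\prod_{i=1}^r\Phi_\varepsilon(w_i)\frac{dw_i}{2\pi i},$$

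with $I_0=1$. Here $0<\kappa<\frac14$, and $\kappa<|\varepsilon|$ if $\varepsilon\ne0$. The three phases correspond to three ways of summing these terms:

$$\mathcal P_\varepsilon[G]=\begin{cases}\sum_{r\text{ even}}I_r(\varepsilon),&\varepsilon>0,\\[2pt]\sum_{r\ge0}I_r(0),&\varepsilon=0,\\[2pt]G(\varepsilon)\sum_{r\text{ odd}}I_r(-\varepsilon),&\varepsilon<0.\end{cases}$$

Absolute convergence is checked in Appendix A. For $\varepsilon>0$ the series is the Fredholm Pfaffian (5) below.

**Theorem 2.2.** *For all $b\in\mathbb R$, $t>0$, $s>0$ and $v>|b+\frac12|$,*

$$\boxed{\ \mathbb E\big[e^{-sY_t}m_v(sX_t)\big]=\mathcal P_\varepsilon\!\left[s^w\,e^{tw^3/3}\,\frac{\Gamma(v+w)}{\Gamma(v-w)}\right].\ }\tag{4}$$

*These values determine the joint law of $(X_t,Y_t)$.*

For the last assertion, fix $s$. By Lemma 2.1, $g(s,\cdot)$ determines the measure $\mathbb E[e^{-sY_t};X_t\in dx]$. Inverting the Laplace transform in $s$ gives the joint law. Formula (4) is proved in Sections 2.3–2.5.

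*Remark.* Replace $s$ by $s/v^2$ and let $v\to\infty$. Since $m_v(y/v^2)\to e^{-y}$, we recover the one-point formula $\mathbb Ee^{-sX_t}=\mathcal P_\varepsilon[s^we^{tw^3/3}]$ of [6, 7, 8]. For $\varepsilon>0$, letting $v\downarrow\varepsilon$ gives $m_v\to1$ and cancels the boundary factor in $\Phi_\varepsilon$. This is the hard-wall solution of [3, 6].

*Remark.* A Bethe string of [7] with length $m$, momentum $k$ and rapidities $\lambda_j$ corresponds to the pair $w=\frac m2\pm ik$. The two extra factors then multiply to $\prod_j\big((v-\frac12)^2+\lambda_j^2\big)$. Thus (4) inserts the generating polynomial of the conserved charges of the Bose gas. The proof does not use this.

### 2.3 The lattice one-point formula in the three phases

Take $G(w)=s^w\prod_{i=1}^N\Gamma(\alpha_i-w)/\Gamma(\alpha_i+w)$. We use [8, Theorem 5.10], which states the following. If $\varepsilon>0$ and $\frac1{2N}<\kappa<\min(\frac12,\varepsilon,\alpha_1,\dots,\alpha_N)$, then

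$$\mathbb Ee^{-s\mathsf X_N}=\operatorname{Pf}\left[J-\begin{pmatrix}K&-\partial_yK\\-\partial_xK&\partial_x\partial_yK\end{pmatrix}\right]_{L^2(0,\infty)},\tag{5}$$

where $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ and

$$K(x,y)=\iint_{(\kappa+i\mathbb R)^2}\Phi_\varepsilon(w)\Phi_\varepsilon(w')S(w,w')e^{-xw-yw'}\frac{dw\,dw'}{(2\pi i)^2}.$$

A continuation to $\varepsilon\le0$ is given in [8, Theorem 5.12]. We need it in the following form.

**Lemma 2.3.** *If $\kappa N>1$, then $\mathbb Ee^{-s\mathsf X_N}=\mathcal P_\varepsilon[G]$, for either sign of $\varepsilon$ and for $\varepsilon=0$.*

*Proof.* By Stirling's formula, $|\Phi_\varepsilon(\kappa+i\sigma)|\le Ce^{-\pi|\sigma|}(1+|\sigma|)^{-1/2-2\kappa N}$. With the bound (12) of Appendix A, this justifies the manipulations below.

Let $\varepsilon>0$. The term of order $n$ in the expansion of (5) is

$$\frac{(-1)^n}{n!}\int\operatorname{Pf}[S(w_i,w_j)]\prod_{i=1}^n\frac{w_{2i}}{w_{2i-1}+w_{2i}}\prod_{i=1}^{2n}\Phi_\varepsilon(w_i)\frac{dw_i}{2\pi i}.$$

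Antisymmetrization replaces the middle product by $(-1)^nn!\operatorname{Pf}[A(w_i,w_j)]/(2n)!$. Schur's identity gives $\operatorname{Pf}A=\prod_{i<j}A$. Applied to the variables $\tan\pi w_i$, it also gives $\operatorname{Pf}S=\prod_{i<j}S$. So the term equals $I_{2n}(\varepsilon)$.

To continue in $\varepsilon$, take $\kappa<\varepsilon<\kappa'<\frac14$. Write $E^\kappa$ and $O^\kappa$ for the even and odd sums on the line $\operatorname{Re}w=\kappa$. Moving the contours to $\kappa'$ crosses the pole $w=\varepsilon$, where $\Phi_\varepsilon$ has residue $-G(\varepsilon)$. At most one variable takes this residue, because $\Delta(\varepsilon,\varepsilon)=0$. The reflection formula gives $\Phi_\varepsilon(w)\Delta(w,\varepsilon)=\Phi_{-\varepsilon}(w)$. Therefore

$$E^\kappa(\varepsilon)=E^{\kappa'}(\varepsilon)+G(\varepsilon)O^{\kappa'}(-\varepsilon),\qquad O^\kappa(\varepsilon)=O^{\kappa'}(\varepsilon)+G(\varepsilon)E^{\kappa'}(-\varepsilon).$$

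The right side of the first identity is analytic for $|\operatorname{Re}\varepsilon|<\kappa'$. The expectation is analytic for $\operatorname{Re}\varepsilon>-\min\alpha_i$, since $\varepsilon$ enters only through the densities of the diagonal weights. Setting $\varepsilon=0$ gives the critical formula.

For $-\kappa'<\varepsilon<-\kappa$, apply the second identity at $-\varepsilon$ and use $G(\varepsilon)G(-\varepsilon)=1$. The expectation becomes $G(\varepsilon)O^\kappa(-\varepsilon)$. This expression is analytic for $-\min\alpha_i<\operatorname{Re}\varepsilon<-\kappa$, which completes the proof. ∎

### 2.4 Removing one row

**Lemma 2.4.** *Let $N\ge3$ and $v=\alpha_j$. Then*

$$\mathbb E\big[e^{-s\mathsf Y_N}m_v(s\mathsf X_N)\big]=\mathbb Ee^{-s\mathsf X_{N-1}},$$

*where the polymer on the right has the parameters $\alpha_i$, $i\ne j$.*

*Proof.* Form the symmetric matrix with $w_{ij}=w_{ji}=W_{ij}$ for $i>j$ and $w_{ii}=W_{ii}/2$. Let $T_r(k)$ be the total weight of $r$ disjoint paths from $(1,1),\dots,(1,r)$ to $(N,k-r+1),\dots,(N,k)$, with $T_0=1$. Put $z_{k,r}=T_r(k)/T_{r-1}(k)$.

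O'Connell, Seppäläinen and Zygouras [18, Section 5] show that the array $(z_{k,r})_{1\le r\le k\le N}$ has density, with respect to $\prod dz/z$, proportional to

$$\prod_rz_{N,r}^{(-1)^r\varepsilon}\ \prod_k\Big(\frac{T_k(k)}{T_{k-1}(k-1)}\Big)^{-\alpha_k}\exp\Big(-\frac1{2z_{N,N}}-\sum_{r\le k<N}\Big(\frac{z_{k,r}}{z_{k+1,r}}+\frac{z_{k+1,r+1}}{z_{k,r}}\Big)\Big).\tag{6}$$

Integrating out the rows $k<N$ produces a Whittaker function. So the law of row $N$ is symmetric in the $\alpha_i$.

We identify four entries of the array. Let $M=\mathsf X_N/W_{NN}$. Reflecting excursions from the diagonal gives $T_1(N)=\mathsf X_N/2$ and $T_1(N-1)=M/2$.

Let $P_\pm(u)$ be the sum and the difference of the partition functions from $(2,1)$ and from $(1,2)$ to $u$. The reflection principle gives $\mathsf Y_N=P_-(N,N-1)=W_{N,N-1}P_-(N,N-2)$. In a pair of disjoint paths, the first step of the lower path and the last step of the upper path are forced. The Lindström–Gessel–Viennot formula and the symmetry of $w$ then give

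$$T_2(N)=w_{11}w_{NN}P_+(N,N-1)P_-(N,N-1)=\tfrac12T_1(N)\mathsf Y_N,$$

$$T_2(N-1)=\tfrac12w_{11}W_{N,N-1}P_+(N-1,N-1)P_-(N,N-2)=\tfrac14\mathsf X_{N-1}\mathsf Y_N.$$

In particular $(z_{N,1},z_{N,2})=\frac12(\mathsf X_N,\mathsf Y_N)$. By symmetry in the $\alpha_i$ we may assume $j=N$.

Now $W_{NN}\sim1/\gamma_{v+\varepsilon}$ is independent of $(M,\mathsf Y_N)$. By (3), the left side of the lemma equals $\mathbb E[e^{-s\mathsf Y_N}(1+sM)^{\varepsilon-v}]$.

Condition on row $N-1$, which fixes $M$ and $\rho=z_{N-1,2}/z_{N-1,1}$. Put $U=z_{N,2}/z_{N-1,1}$. The identities above give $\mathsf Y_N=MU$ and $\mathsf X_{N-1}=M\rho/U$. By (6), $U$ has the law $U^{\varepsilon-v-1}e^{-U-\rho/U}dU/k(\rho)$, where $k(\rho)$ is the normalization. For $\theta>0$, rescaling $U$ gives

$$(1+\theta)^{\varepsilon-v}\,\mathbb Ee^{-\theta U}=\frac{k((1+\theta)\rho)}{k(\rho)}=\mathbb Ee^{-\theta\rho/U}.$$

Taking $\theta=sM$ proves the lemma. ∎

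The last display is the classical convolution identity for generalized inverse Gaussian laws [19].

### 2.5 From $N$ values of $v$ to all values

Let $v_0=|\varepsilon|+1$, $a=\sqrt{N/t}$, $\alpha=a+\frac12$ and $s_N=se^{t/12}a^{2N}$. Fix $\kappa$ and take $N$ large. For $\operatorname{Re}v\ge v_0$ consider the holomorphic function

$$D_N(v)=\mathbb E\big[e^{-s_N\mathsf Y_N}m_v(s_N\mathsf X_N)\big]-\mathcal P_\varepsilon\Big[s_N^w\,\frac{\Gamma(v+w)}{\Gamma(v-w)}\prod_{i=1}^N\frac{\Gamma(\alpha_i-w)}{\Gamma(\alpha_i+w)}\Big].$$

At $v=\alpha_j$ the extra factor cancels the $j$-th factor of the product. Lemmas 2.3 and 2.4 therefore give $D_N(\alpha_j)=0$ for every $j$.

Let distinct $\alpha_j$ tend to $\alpha$. Since $D_N$ is jointly continuous in $v$ and the $\alpha_j$, Cauchy's formula shows that the limit has a zero of order at least $N$ at $v=\alpha$. From now on all $\alpha_i=\alpha$.

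Appendix A proves that, with $C$ independent of $N$,

$$|D_N(v)|\le Ce^{C|v|}\qquad\text{for }\operatorname{Re}v\ge v_0,\ |v|\le4a.\tag{7}$$

Put $\ell=\alpha-v_0$ and consider the sector $|\arg(v-v_0)|\le\pi/3$, $|v-v_0|\le2\ell$. There $\operatorname{Re}(v-v_0)\ge\frac12|v-v_0|$. So $f_N(v)=e^{-2C(v-v_0)}D_N(v)$ is bounded on the sector by a constant $C'$ independent of $N$.

The map $\zeta=((v-v_0)/\ell)^{3/2}$ sends the sector to the half-disc $\operatorname{Re}\zeta\ge0$, $|\zeta|\le\sqrt8$, and sends $\alpha$ to $1$. The function

$$\beta(\zeta)=\frac{(1-\zeta)(8+\zeta)}{(1+\zeta)(8-\zeta)}$$

has modulus one on the boundary of the half-disc and a single simple zero inside, at $1$. It also satisfies $\beta(\zeta)\le e^{-\zeta}$ for $0<\zeta<1$. The maximum principle applied to $f_N/\beta^N$ gives, for each fixed real $v>v_0$,

$$|f_N(v)|\le C'\exp\!\big(-N\ell^{-3/2}(v-v_0)^{3/2}\big)\longrightarrow0,$$

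because $N\ell^{-3/2}$ is of order $N^{1/4}$. Hence $D_N(v)\to0$.

By Proposition 1.1 the first term of $D_N(v)$ tends to $g(s,v)$. For the second term, Stirling's series gives

$$\log\frac{\Gamma(\alpha-w)}{\Gamma(\alpha+w)}=-2w\log a+\frac1{a^2}\Big(\frac{w^3}3-\frac w{12}\Big)+O(a^{-3}).$$

Consequently

$$G_N(w):=s_N^w\Big(\frac{\Gamma(\alpha-w)}{\Gamma(\alpha+w)}\Big)^N\longrightarrow s^we^{tw^3/3}.\tag{8}$$

The bounds (12) and (13) of Appendix A allow us to pass to the limit in the series. This proves (4) for $v>v_0$. Both sides are holomorphic for $\operatorname{Re}v>|\varepsilon|$, so Theorem 2.2 follows. ∎

## 3. Application to the unbinding transition

### 3.1 Large time limits

On $L^2(0,\infty)$ define the kernels

$$B_x(y,y')=\operatorname{Ai}(x+y+y'),\qquad B_x^\nu=-B_x+2\nu\int_0^\infty e^{-\nu u}B_{x+u}\,du .$$

The GOE and GSE Tracy–Widom distribution functions, normalized as in [7], are [20]

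$$F_1(x)=\det(I-B_x),\qquad F_4(x)=\tfrac12\big(\det(I-B_x)+\det(I+B_x)\big).$$

Put $\tau=t^{1/3}$.

**Theorem 3.1.** *As $t\to\infty$, the following limits hold in law.*

*(i) For $b>-\frac12$,*

$$\Big(\frac{\log X_t}\tau,\ \frac{Y_t}{X_t}\Big)\longrightarrow(\chi,\ \gamma_\varepsilon\gamma'_\varepsilon),$$

*where $\chi$ has distribution function $F_4$, and $\chi,\gamma_\varepsilon,\gamma_\varepsilon'$ are independent.*

*(ii) For $b=-\frac12$, the pair $\tau^{-1}(\log X_t,\log Y_t)$ converges to a pair $\chi\ge\chi'$ with marginals $F_1$ and $F_4$. Its law is determined by these properties and by*

$$2\,\mathbb E\big[\mathbf 1_{\chi'<x<\chi}\,e^{-\nu(\chi-x)}\big]=\det(I-B_x^\nu)-F_1(x),\qquad x\in\mathbb R,\ \nu>0.\tag{9}$$

In the bound phase, $t^{-1}\log X_t\to\varepsilon^2$ by [8]. The law of $Y_t$ does not depend on $b$, so (i) gives $t^{-1}\log Y_t\to0$. Thus $\log(X_t/Y_t)$ is of order $1$, $t^{1/3}$ and $t$ in the three regimes.

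In both proofs we set $s=e^{-\tau x}$, $\kappa=1/\tau$ and $w=\omega/\tau$, so that $\operatorname{Re}\omega=1$. Then $\Delta(w,w')\to A(\omega,\omega')^2$. Uniformly in large $\tau$, both $|A|$ and $|S|$ are at most $Ce^{C|\omega|+C|\omega'|}$, and the Gamma factors in $\Phi\,dw$ are at most $Ce^{C|\omega|}|d\omega|$. The factor $e^{\omega^3/3}$ has Gaussian decay. The Hadamard argument of Appendix A therefore gives dominated convergence, locally uniformly in $x$.

To identify the limits we use Cauchy's determinant:

$$\sum_r\frac1{r!}\int\prod_{i<j}A(\omega_i,\omega_j)^2\prod_i\frac{f(\omega_i)}{2\omega_i}\frac{d\omega_i}{2\pi i}=\det(I+B),\qquad B(y,y')=\int f(\omega)e^{-\omega(y+y')}\frac{d\omega}{2\pi i}.\tag{10}$$

### 3.2 Unbound phase, $b>-\frac12$

Fix $v\ge\varepsilon+2$. Then $\Phi_\varepsilon(w)\,dw\to e^{\omega^3/3-x\omega}d\omega/(2\omega)$. The even part of (10) gives $g(s,v)\to F_4(x)$.

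Replacing $v$ by $v+1$ multiplies $\Phi_\varepsilon$ by $(v+w)/(v-w)$. We have

$$\tau\Big(1-\prod_{i=1}^r\frac{v+w_i}{v-w_i}\Big)\to-\frac2v\sum_i\omega_i,$$

and the left side is bounded by $C^r\sum_i|\omega_i|$. Hence

$$\tau\big(g(s,v)-g(s,v+1)\big)\to\frac2vF_4'(x).$$

Put $n_v=m_v-m_{v+1}$. It is $O(y)$ at $0$ and $O(y^{\varepsilon-v})$ at infinity, so it is integrable against $dy/y$. Write $\chi_t=\tau^{-1}\log X_t$ and $R_t=Y_t/X_t$. Integrate the last limit against a continuous, compactly supported $\varphi(x)$ and change variables to $y=sX_t$:

$$\mathbb E\int_0^\infty\varphi(\chi_t-\tau^{-1}\log y)\,e^{-R_ty}\,n_v(y)\frac{dy}y\longrightarrow\frac2v\int\varphi\,dF_4.$$

By uniform continuity we may replace the argument of $\varphi$ by $\chi_t$. So every subsequential limit $(\chi,R)$ in $[-\infty,\infty]\times[0,\infty]$ satisfies

$$\int_0^\infty\mathbb E\big[\varphi(\chi)e^{-Ry}\big]\,n_v(y)\frac{dy}y=\frac2v\int\varphi\,dF_4.\tag{11}$$

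We check that the claimed limit satisfies (11). From (2), the Mellin transform of $m_v$ is

$$\frac{\Gamma(z)\Gamma(v-\varepsilon-z)\Gamma(v+\varepsilon)}{\Gamma(v-\varepsilon)\Gamma(v+\varepsilon+z)}.$$

Subtract its value at $v+1$, and use $\mathbb E(\gamma_\varepsilon\gamma'_\varepsilon)^z=\Gamma(\varepsilon+z)^2/\Gamma(\varepsilon)^2$. On a line with $-\min(\varepsilon,1)<\operatorname{Re}z<0$, we obtain

$$\int_0^\infty\mathbb Ee^{-y\gamma_\varepsilon\gamma_\varepsilon'}\,n_v(y)\frac{dy}y=\frac{2v\,\Gamma(v+\varepsilon)}{\Gamma(\varepsilon)^2\Gamma(v-\varepsilon+1)}\int\frac{\Gamma(1+z)\Gamma(\varepsilon+z)^2\Gamma(v-\varepsilon-z)\Gamma(-z)}{\Gamma(v+\varepsilon+1+z)}\frac{dz}{2\pi i}.$$

By Barnes' second lemma the right side is $2v\,\Gamma(v)^2/\Gamma(v+1)^2=2/v$.

Lemma 2.1 now gives $\mathbb E[\varphi(\chi)e^{-Ry}]=\mathbb Ee^{-y\gamma_\varepsilon\gamma'_\varepsilon}\int\varphi\,dF_4$ for all $y>0$. Letting $y\downarrow0$ and $\varphi\uparrow1$ shows that no mass lies at infinity. This proves (i). ∎

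### 3.3 Critical point, $b=-\frac12$

Take $v=\nu/\tau$. Then

$$\Phi_0(w)\,dw\to-\frac{\nu-\omega}{\nu+\omega}\,e^{\omega^3/3-x\omega}\frac{d\omega}{2\omega},$$

so (10) gives $g(s,v)\to\det(I-B_x^\nu)$.

By (2), $m_v(e^{\tau u})$ stays bounded. It tends to $1$ for $u<0$ and to $2e^{-\nu u}$ for $u>0$, uniformly away from $u=0$. The factor $2$ is the limit of $\Gamma(v)/\Gamma(2v)$.

The marginal laws converge to $F_1$, by [8], and to $F_4$, by part (i). So the pair is tight, and every subsequential limit satisfies

$$\mathbb P(\chi<x,\chi'<x)+2\,\mathbb E\big[\mathbf 1_{\chi'<x<\chi}e^{-\nu(\chi-x)}\big]=\det(I-B_x^\nu).$$

Letting $\nu\to\infty$ gives $\mathbb P(\chi<x,\chi'<x)=F_1(x)=\mathbb P(\chi<x)$. Hence $\chi'\le\chi$ almost surely, and (9) holds.

Laplace inversion in $\nu$ determines $\mathbb P(\chi'<x,\chi\in du)$ for $u>x$. For $u\le x$ this measure is $dF_1(u)$. The limit is therefore unique, which proves (ii). ∎

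## 4. Conclusions and future directions

The one-point solution of the half-line KPZ equation is a marginal of an exactly solvable joint law, valid at all times and in all three phases. In the unbound phase this gives the order-one free energy gained from the wall, which the Tracy–Widom limit does not see. The limiting ratio $\gamma_\varepsilon\gamma_\varepsilon'$ has mean $(b+\frac12)^2$, which vanishes at the transition.

By analogy with [14], we expect the pair in (9) to be the two largest points of the GOE Airy process. We have not proved this identification. The method also does not cover two finite values of $b$, or endpoints away from the wall.

## Appendix A. Bounds on the series

**Hadamard bound.** Write $w=\kappa+i\sigma$. On this line,

$$|A(w,w')|\le C(1+|\sigma|)(1+|\sigma'|),\qquad|S(w,w')|\le Ce^{\pi|\sigma|+\pi|\sigma'|}.$$

For even $r$, $\prod_{i<j}\Delta=\operatorname{Pf}A\,\operatorname{Pf}S$. For odd $r$ the same holds after adding $w_{r+1}=0$, since $A(w,0)=S(w,0)=1$. Hadamard's inequality bounds this product by $C^rr^{r/2}\prod_i(1+|\sigma_i|)e^{\pi|\sigma_i|}$. With

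$$\|\Phi\|=\int|\Phi(\kappa+i\sigma)|(1+|\sigma|)e^{\pi|\sigma|}d\sigma,$$

we obtain

$$|I_r|\le\frac{(C\|\Phi\|)^r}{\sqrt{r!}},\qquad\sum_r|I_r|\le2e^{C^2\|\Phi\|^2}.\tag{12}$$

For the function $G$ in (4), $\|\Phi\|$ is finite because $e^{tw^3/3}$ has Gaussian decay.

**Proof of (7).** Let $\psi=\Gamma'/\Gamma$. For $x\ge\frac12$,

$$|\operatorname{Im}\psi(x+iy)|=\sum_{k\ge0}\frac{|y|}{(x+k)^2+y^2}\le\frac\pi2+\frac1{2x}\le3.$$

So $\log|\Gamma(x+iy)|$ is an even, $3$-Lipschitz function of $y$. For $\operatorname{Re}v\ge v_0$, (2) then gives

$$|m_v|\le\frac{\Gamma(\operatorname{Re}v-\varepsilon)}{|\Gamma(v-\varepsilon)|}\le e^{3|v|}.$$

This bounds the first term of $D_N$.

For the second term, the same Lipschitz property and Stirling's formula give

$$\Big|\frac{\Gamma(v+w)}{\Gamma(v-w)}\Big|=\Big|\frac{\Gamma(v+\kappa+i\sigma)}{\Gamma(v-\kappa+i\sigma)}\Big|\,\Big|\frac{\Gamma(v-\kappa+i\sigma)}{\Gamma(v-\kappa-i\sigma)}\Big|\le C|v|^{2\kappa}(1+|\sigma|)^{2\kappa}e^{6\min(|\sigma|,|v|)}.$$

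Next let $f(x)=\log(1+\sigma^2/x^2)$, which is decreasing and convex. The product formula for $\Gamma$ gives

$$\frac2N\log\frac{|G_N(w)|}{G_N(\kappa)}=-\sum_{k\ge0}\big(f(\alpha+k-\kappa)-f(\alpha+k+\kappa)\big)\le-2\kappa f(\alpha+\kappa).$$

With (8), this yields $|G_N(w)|\le C(1+\sigma^2/4a^2)^{-\kappa ta^2}$.

Split this power into two equal factors. The first, multiplied by $e^{6\min(|\sigma|,4a)}$, is bounded uniformly in $N$. Indeed, the product is at most $e^{6|\sigma|-\kappa t\sigma^2/24}$ for $|\sigma|\le4a$, and it decreases beyond. The second factor is at most $(1+\kappa t\sigma^2/16)^{-2}$ once $\kappa N\ge4$, by Bernoulli's inequality.

Finally,

$$\Big|\Gamma(2w)\frac{\Gamma(|\varepsilon|-w)}{\Gamma(|\varepsilon|+w)}\Big|\le Ce^{-\pi|\sigma|}(1+|\sigma|)^{-1/2}.$$

Since $\kappa<\frac14$, for $|v|\le4a$ we obtain

$$|\Phi_{|\varepsilon|}(w)|(1+|\sigma|)e^{\pi|\sigma|}\le C|v|^{1/2}(1+|\sigma|)^{-3}.\tag{13}$$

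For $\varepsilon<0$, the prefactor $G_N(\varepsilon)\Gamma(v+\varepsilon)/\Gamma(v-\varepsilon)$ is bounded. Now (12) and (13) give (7). ∎

## Appendix B. Proof of Proposition 1.1

**Expansion.** Label the vertex $(i,i')$ by $(k,j)=(i+i'-2,\,i-i')$. Attach to it a cell at time $k/(2a^2)$ and position $j/a$, of duration $1/(2a^2)$ and width $2/a$.

Write $aW=\mathbb E[aW]\,(1+\xi)$. Off the diagonal, $\mathbb E[aW]=\frac12$ and $\operatorname{Var}\xi=1/(2a-1)$. On the diagonal, $\mathbb E[aW]=\theta:=a/(a+b)$ and $\operatorname{Var}\xi=1/(a+b-1)$. The normalized variables $\xi$ have bounded fourth moments.

Expand $a^{2N}\mathsf X_N$ and $a^{2N}\mathsf Y_N$ in the $\xi$'s. The coefficients of $\prod_{i=1}^r\xi_{k_i,j_i}$, with $k_1<\dots<k_r$, are

$$c^b_N=a\theta\prod_{i=0}^rq^b_{d_i}(j_i,j_{i+1}),\qquad c_N^\infty=\frac{a^3}2\prod_{i=0}^rq^\infty_{d_i}(j_i,j_{i+1}),\qquad d_i=k_{i+1}-k_i.$$

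Here $q^b$ is the kernel of the reflected simple walk, with a factor $\theta$ for each departure from $0$. Its endpoints are $(0,0)$ and $(2N-2,0)$. The kernel $q^\infty$ is that of the walk killed at $0$, with endpoints $(1,1)$ and $(2N-3,1)$.

**Robin kernel.** Expand $q^b_d$ in powers of $\theta-1=-b/a+O(a^{-2})$. We have $q_d^0\le C(d+1)^{-1/2}$. By Dirichlet's integral, the $n$-th term is therefore at most $C^{n+1}a^{-n}(d+1)^{(n-1)/2}/\Gamma(\frac{n+1}2)$.

Summing gives $q_d^b\le C(d+1)^{-1/2}$ for $d\le2N$. By the local limit theorem, the rescaled expansion converges term by term to the Duhamel series of $p^b$.

**Dirichlet kernel.** Let $P_d$ be the law of the simple walk at time $d$. Then $q_d^\infty(i,j)=P_d(j-i)-P_d(j+i)$. Telescope this difference using

$$P_d(m-1)-P_d(m+1)=\frac{2m}{d+1}P_{d+1}(m),\qquad P_{d+1}(m)\le\frac C{\sqrt{d+1}}\min\Big(1,\frac{d+1}{m^2}\Big).$$

The result is

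$$q_d^\infty(i,j)\le\frac C{\sqrt{d+1}}\min\Big(\frac ij,\ \frac ji,\ \frac{ij}{d+1}\Big).$$

In $c_N^\infty$, use the third bound on the longest gap, the first bound on earlier gaps and the second on later gaps. All factors $j_i$ cancel, and the longest gap is at least $(2N-4)/(r+1)$.

**Convergence.** In both cases we have shown that $c_N\le C^{r+1}a\prod_i(d_i+1)^{-1/2}$. View $\hat c_N=(a/2)^rc_N$ as a function of $(t_i,x_i)$, constant on cells, and put $t_0=0$, $t_{r+1}=t$. Then

$$0\le\hat c_N\le C^{r+1}\prod_{i=0}^r(t_{i+1}-t_i)^{-1/2}.$$

By the local limit theorem, $\hat c_N$ converges almost everywhere to the product of kernels in (1), or to its hard-wall version.

At fixed times, the spatial integral of $\hat c_N$ is the mean of the rescaled partition function. It converges to the spatial integral of the limit. Scheffé's lemma and the upper bound therefore give convergence in $L^2(dx)$.

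The squared $L^2(dx)$ norms are at most $C^{r+1}\prod_i(t_{i+1}-t_i)^{-1/2}$. Dominated convergence gives convergence in $L^2(dx\,dt)$, with squared norms at most $C^{r+1}/\Gamma(\frac{r+1}2)$. The same bound holds for the limits, so the continuum series converge in $L^2$.

We now apply [21, Theorem 2.3]. It concerns multilinear polynomials in independent, centred, unit-variance variables with uniformly integrable squares, indexed by cells of volume $\delta\to0$. Suppose that the coefficients of degree $r$, multiplied by $\delta^{-r/2}$, converge in $L^2$ for each $r$. Suppose also that the variance of the terms of high degree is uniformly small. Then the polynomials converge jointly in law to the corresponding Wiener chaos series.

Here $\delta=a^{-3}$. The rescaled coefficient is $\hat c_N$ times one factor $2\sqrt{a\operatorname{Var}\xi}$ for each vertex. These factors are bounded, and they tend to $\sqrt2$ off the diagonal. The hypotheses hold, and the limits are $Z_b(t)$ and $Z_\infty(t)$ in the same noise. ∎
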